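\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\COP{\mathcal C}
\newcommand\SYM{\mathcal S}
\newcommand\NN{\mathcal N}
\newcommand\MK{\mathcal K}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\title[Certificates for copositivity via two multipliers]{Sum-of-squares certificates for copositivity\\ via two multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2023, Schweighofer and Vargas proved that a nonnegative even quartic form in five variables turns into a sum of squares upon multiplication by a suitable power of $x_1^2+\dots+x_5^2$. Their proof rests on the classification of the extreme copositive matrices of size five, on a finite convergence theorem for Lasserre's hierarchy, and on pure states on ideals. We give a short self-contained proof that needs none of these and constructs the certificate. The work of the pure states is done by the identity $a^2=(a-b)^2+b(2a-b)$. The second theorem of Schweighofer and Vargas concerns the stability number of a graph and has meanwhile received an elementary proof by Baek and Vargas. We include a condensed account of that argument, so that both theorems are proved in full.
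\end{abstract}

\maketitle

\section{Introduction}

Let $\N$ and $\N_0$ consist of the positive and of the nonnegative integers, and put $[n]:=\{1,\dots,n\}$. We work in the polynomial ring $\R[x]=\R[x_1,\dots,x_n]$. Its sums of squares form a set $\Si$ that is closed under addition and multiplication and contains
\[\si:=x_1^2+\dots+x_n^2.\]
Hilbert found in 1888 that a nonnegative polynomial need not lie in $\Si$ \cite{hilb}, and Artin proved in 1927 that multiplication by a nonzero square always repairs this \cite{art}. Since 1995, it is known that for forms without nontrivial real zeros a power of $\si$ will do \cite{rez}.

\begin{thm}[Reznick]
If the form $p$ is positive on $\R^n\setminus\{0\}$, then $\si^rp\in\Si$ for some $r\in\N_0$.
\end{thm}

This theorem serves here only as motivation, since our forms may have zeros. Write $\SYM_n$ for the space of real symmetric $n\times n$ matrices, and $\SYM_n^+$ and $\NN_n$ for the cones of its positive semidefinite and of its entrywise nonnegative elements. Both lie in the cone $\COP_n$ of \emph{copositive} matrices, those $M\in\SYM_n$ with $a^TMa\ge0$ for all $a\in\R_{\ge0}^n$. With $x^{\circ2}:=(x_1^2,\dots,x_n^2)^T$, copositivity of $M$ amounts to nonnegativity of the even quartic form $(x^{\circ2})^TMx^{\circ2}$. The following certificates go back to Parrilo \cite{par} and to de Klerk and Pasechnik \cite{kp}; the name is taken from \cite{sv}.

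\begin{df}
For $r\in\N_0$, let
\[\MK_n^{(r)}:=\{M\in\SYM_n\mid\si^r\,(x^{\circ2})^TMx^{\circ2}\in\Si\}.\]
A matrix is \emph{Reznick-certifiable} if it belongs to one of these cones.
\end{df}

These convex cones are invariant under permutations of the indices and satisfy
\begin{equation}\label{chain}
\SYM_n^++\NN_n\subseteq\MK_n^{(0)}\subseteq\MK_n^{(1)}\subseteq\dots\subseteq\COP_n.
\end{equation}
Schweighofer and Vargas \cite{sv} proved that two classes of copositive matrices are Reznick-certifiable. Our purpose is to give a simpler proof for the first class.

\subsection*{Matrices of size five}

Diananda proved in 1962 that $\COP_n=\SYM_n^++\NN_n$ for $n\le4$ \cite{dia}. For $n\ge6$, Laurent and Vargas found copositive matrices that are not Reznick-certifiable \cite{lv1}. For $n=5$, none of the cones $\MK_5^{(r)}$ equals $\COP_5$ \cite{ddgh1}, but together they exhaust it \cite[Theorem 3]{sv}.

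\begin{thm}[Schweighofer and Vargas]\label{main}
All matrices in $\COP_5$ are Reznick-certifiable:
\[\COP_5=\bigcup_{r\in\N_0}\MK_5^{(r)}.\]
\end{thm}

The only earlier proof we know of is spread over three articles. Hildebrand \cite{hild} classified the extreme rays of $\COP_5$. Up to permutation, those outside $\SYM_5^++\NN_5$ are spanned by the positive diagonal scalings of the Horn matrix and of the members of a trigonometric family. Laurent and Vargas \cite{lv2} treated this family by means of Nie's finite convergence theorem \cite{nie}. Finally, the scalings of the Horn matrix were treated in \cite{sv} by means of pure states, using the Effros--Handelman--Shen criterion \cite{ehs} and the dichotomy theorem of \cite{bss}. This route gives no value for $r$.

The proof below uses only linear algebra and basic convexity in finite dimension. It handles the Horn matrix and Hildebrand's family together, in three steps.
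\begin{enumerate}[(a)]
\item A dimension count in the dual cone reduces the theorem to the diagonal scalings of certain matrices $T(\theta)$ (Lemma \ref{cycle} and Proposition \ref{reduction}).
\item For the quartic form $f$ of such a scaling, one identity provides a whole box of diagonal quadratic forms $p$ with $pf\in\Si$ (Lemma \ref{box}).
\item Two of these multipliers $p$ combine to a power of $\si$ (Lemma \ref{two}).
\end{enumerate}
The exponent $r$ comes out explicitly, see Theorem \ref{explicit}.

The reduction in (a) is a result of Dickinson, D\"ur, Gijben and Hildebrand \cite{ddgh2}, who obtained it from their description of the irreducible elements of $\COP_5$. We prove it directly. Step (b) extends two known results: unscaled matrices $T(\theta)$ lie in $\MK_5^{(1)}$ \cite{ddgh1}, and the Horn matrix admits a range of multipliers \cite{lv1}. The idea of exploiting this freedom in the multiplier comes from \cite{sv}, where it verifies a hypothesis of the pure state criterion. The main new point is (c), which makes both that criterion and Nie's theorem unnecessary.

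\subsection*{Matrices of graphs}

Let $G$ be a simple graph on $[n]$, $n\ge1$, with adjacency matrix $A_G$. A set of pairwise non-adjacent vertices is \emph{stable}, and $\al(G)$ is the largest size of such a set. With the identity matrix $I$ and the all ones matrix $J$, put
\[M_G:=\al(G)(A_G+I)-J.\]
The second main result of \cite{sv} says that $M_G$ is Reznick-certifiable. Equivalently, the semidefinite bounds for $\al(G)$ from \cite{kp} become exact after finitely many steps. In 2026, Baek and Vargas \cite{bv} proved this with the exponent conjectured in \cite{kp}.

\begin{thm}[Baek and Vargas]\label{graphs}
$M_G\in\MK_n^{(\al(G)-1)}$ for every graph $G$ on $[n]$.
\end{thm}

Their proof is already elementary. We shorten its presentation, but claim no new idea for this theorem.

\subsection*{Overview}

Section \ref{sec:dnn} contains the one fact about the dual cone that we need, and Section \ref{sec:two} the lemma on two multipliers. Theorem \ref{main} is proved in Section \ref{sec:five} and Theorem \ref{graphs}, independently, in Section \ref{sec:graphs}. None of the results quoted above is used in the proofs.

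\section{Review of doubly nonnegative matrices}\label{sec:dnn}

The elements of $\SYM_n^+\cap\NN_n$ are called \emph{doubly nonnegative}. They form the dual cone of $\SYM_n^++\NN_n$ for the inner product $\langle M,X\rangle:=\sum_{i,j}M_{ij}X_{ij}$. The next lemma comes from the known description of the extreme rays of this dual cone for $n=5$ \cite{yca,hl,bad}, and we prove the part of that description which it requires. From now on, indices of vectors and matrices of size five are read modulo $5$.

\begin{lem}\label{cycle}
Let $M\in\COP_5\setminus(\SYM_5^++\NN_5)$. Then $M$ has a positive diagonal and, after a permutation of the indices, there is a doubly nonnegative $X$ with
\[\langle M,X\rangle<0\qquad\text{and}\qquad X_{i,i+2}=0\text{ for all }i.\]
\end{lem}

\begin{proof}
The cone $\SYM_5^++\NN_5$ is closed, since a bound on $P+N$ with $P\in\SYM_5^+$ and $N\in\NN_5$ bounds the diagonal of $P$ and hence $P$. By separation, the minimum of $\langle M,\cdot\rangle$ on the compact convex set of doubly nonnegative matrices of trace $1$ is negative. Let $X$ be an extreme point at which it is attained. Then:
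\begin{equation}\label{extreme}
\text{If $X=X'+X''$ with $X',X''$ doubly nonnegative, then $X'\in\R X$.}
\end{equation}
Write $X_{ij}=w_i^Tw_j$ with vectors $w_1,\dots,w_5$ spanning $\R^\rho$. Let $\Gamma$ be the graph on $\{i\mid w_i\ne0\}$ in which distinct $i$ and $j$ are adjacent when $X_{ij}>0$.

\emph{We have $\rho\ge3$.} Otherwise the $w_i$ lie in a plane. Their pairwise angles are at most $\pi/2$, so a rotation moves them into the nonnegative quadrant. Then $X=aa^T+bb^T$ with $a,b\in\R_{\ge0}^5$, and copositivity gives $\langle M,X\rangle\ge0$.

\emph{The graph $\Gamma$ has at least five non-edges.} The matrices $Y=(w_i^TQw_j)_{i,j}$ with $Q\in\SYM_\rho$ form a space of dimension $\rho(\rho+1)/2\ge6$. If such a $Y$ vanishes on the non-edges of $\Gamma$, then $X\pm\delta Y$ is doubly nonnegative for small $\delta>0$, so $Y\in\R X$ by \eqref{extreme}. It takes at least five linear conditions to cut the space down to a line.

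\emph{Each vertex of $\Gamma$ has at least two neighbors.} Suppose that the vertex $i$ has at most one, and let $a$ be the $i$-th column of $X$ divided by $\sqrt{X_{ii}}$. The Schur complement $X-aa^T$ is positive semidefinite. Its $i$-th row and column vanish, and its other off-diagonal entries are those of $X$. So it is doubly nonnegative, and \eqref{extreme} yields $\rho=1$, a contradiction.

If $\Gamma$ has $m\le5$ vertices, it therefore has at least $m$ edges, and $\binom m2\ge m+5$. This forces $m=5$ and all degrees to be $2$. Hence $\Gamma$ is a five-cycle, and we number its vertices in cyclic order.

Finally, if $M_{ii}=0$, then the $i$-th row of $M$ is nonnegative by copositivity. Replacing the $i$-th row and column of $X$ by zeros then lowers the trace without increasing $\langle M,X\rangle<0$. After rescaling to trace $1$, this contradicts minimality.
\end{proof}

\section{Two multipliers and Reznick certificates}\label{sec:two}

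Call $p\in\R[x]$ a \emph{multiplier} of $f\in\R[x]$ if $pf\in\Si$. The set of multipliers of $f$ is closed under addition and under multiplication by elements of $\Si$. These two operations suffice to produce a power of $\si$ from two multipliers that differ by a small multiple of $\si$.

\begin{lem}\label{two}
Let $k\in\N$ and $q\in\Si$ with $\si-q\in\Si$. If $\si-q$ and $2^{1/k}\si-q$ are multipliers of $f\in\R[x]$, then so is $\si^{2k}$.
\end{lem}

\begin{proof}
For real $t>0$, we have
\[t^k\si^k-q^k=(t\si-q)\sum_{j=0}^{k-1}(t\si)^jq^{k-1-j}\in(t\si-q)\Si.\]
Hence $\si^k-q^k$ and $2\si^k-q^k$ are multipliers of $f$, and the former lies in $\Si$. The claim now follows from
\[\si^{2k}=(\si^k-q^k)(\si^k-q^k)+q^k(2\si^k-q^k).\qedhere\]
\end{proof}

\begin{rem}
On the unit sphere, the two multipliers are nonnegative and generate the unit ideal. Writing $1$ as a positive combination of two such elements is the subject of the basic lemma of Kuhlmann, Marshall and Schwartz \cite{kms}. Lemma \ref{two} can be seen as an explicit homogeneous instance of that principle.
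\end{rem}

\section{Explicit certificates for matrices of size five}\label{sec:five}

We now prove Theorem \ref{main}, starting with the matrices to which it will be reduced.

\begin{df}
For $\theta\in\R_{\ge0}^5$, put $|\theta|:=\theta_1+\dots+\theta_5$ and define $T(\theta)\in\SYM_5$ by
\[T(\theta)_{ii}:=1,\qquad T(\theta)_{i,i+1}:=-\cos\theta_i,\qquad T(\theta)_{i,i+2}:=\cos(\theta_i+\theta_{i+1}).\]
\end{df}

Up to the numbering, $T(0)$ is the Horn matrix, and positive angles with $|\theta|<\pi$ give Hildebrand's family. Choose real numbers $t_j$ with $t_{j+1}-t_j=\theta_j$ for all $j\in\Z$, and consider the unit vectors $v_j:=(-1)^j(\cos t_j,\sin t_j)^T$. Here the index of $t_j$ and $v_j$ is \emph{not} reduced modulo $5$. We have
\begin{equation}\label{gram}
v_j^Tv_l=(-1)^{l-j}\cos(\theta_j+\dots+\theta_{l-1})\qquad\text{for }j\le l,
\end{equation}
and this equals $T(\theta)_{jl}$ when $l-j\le2$. If $|\theta|=\pi$, then $v_{j+5}=v_j$, so that $T(\theta)$ is the Gram matrix of $v_1,\dots,v_5$ and hence positive semidefinite.

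\begin{pro}[Dickinson, D\"ur, Gijben and Hildebrand]\label{reduction}
After a permutation of the indices, every $M\in\COP_5\setminus(\SYM_5^++\NN_5)$ has the form
\[M=DT(\theta)D+N\]
with a positive definite diagonal matrix $D$, $N\in\NN_5$, $\theta\in\R_{\ge0}^5$ and $|\theta|<\pi$.
\end{pro}

\begin{proof}
Take $X$ from Lemma \ref{cycle} and put $D_{ii}:=\sqrt{M_{ii}}$. Replacing $M$ by $D^{-1}MD^{-1}$ and $X$ by $DXD$, we may assume that $M$ has unit diagonal. Copositivity gives $M_{i,i+1}\ge-1$, so there are $\theta_i\in[0,\pi]$ with
\[-\cos\theta_i=\min\{M_{i,i+1},1\}.\]
Suppose that $|\theta|\ge\pi$ and put $\theta':=\pi\theta/|\theta|$. Then $T(\theta')$ is positive semidefinite, and $T(\theta')_{ij}\le M_{ij}$ wherever $X_{ij}\ne0$. This gives the contradiction
\[0\le\langle T(\theta'),X\rangle\le\langle M,X\rangle<0.\]
Hence $|\theta|<\pi$, and in particular $M_{i,i+1}=-\cos\theta_i$ for all $i$.

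It remains to show that $M_{i,i+2}\ge\cos(\theta_i+\theta_{i+1})$. Let $\beta>\theta_i$ and $\gamma>\theta_{i+1}$ satisfy $\beta+\gamma<\pi$, and put
\[B:=\begin{pmatrix}1&-\cos\beta&\cos(\beta+\gamma)\\-\cos\beta&1&-\cos\gamma\\\cos(\beta+\gamma)&-\cos\gamma&1\end{pmatrix},\qquad
a:=\begin{pmatrix}\sin\gamma\\\sin(\beta+\gamma)\\\sin\beta\end{pmatrix}.\]
The entries of $a$ are positive, and $Ba=0$ by the addition formula for the sine. The principal submatrix $M'$ of $M$ with indices $i,i+1,i+2$ therefore satisfies
\[0\le a^TM'a=a^T(M'-B)a\le2\sin\beta\sin\gamma\,\bigl(M_{i,i+2}-\cos(\beta+\gamma)\bigr).\]
Thus $M_{i,i+2}\ge\cos(\beta+\gamma)$, and we let $\beta\to\theta_i$ and $\gamma\to\theta_{i+1}$.
\end{proof}

By Proposition \ref{reduction} and \eqref{chain}, Theorem \ref{main} is a consequence of the following statement.

\begin{thm}\label{explicit}
Let $\theta\in\R_{\ge0}^5$ with $|\theta|<\pi$, and let $D$ be diagonal with diagonal entries $d_1,\dots,d_5>0$. Then $DT(\theta)D\in\MK_5^{(2k)}$ for every integer
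\[k\ge\frac1{\cos(|\theta|/2)}\cdot\frac{\max_id_i}{\min_id_i}.\]
\end{thm}

The multipliers to which Lemma \ref{two} will be applied come from the next lemma. For $\theta=0$, the identity in its proof is the weighted form of Parrilo's decomposition \cite{par} that appears in \cite{lv1,sv}.

\begin{lem}\label{box}
Let $\theta\in\R_{\ge0}^5$ with $|\theta|<\pi$, and put $\ep:=\cos(|\theta|/2)>0$. For all $\la_1,\dots,\la_5\in[1,1+\ep]$ and all $y=(y_1,\dots,y_5)^T\in\Si^5$,
\[\left(\sum_{i=1}^5\la_iy_i\right)y^TT(\theta)y\in\Si.\]
\end{lem}

\begin{proof}
Put $f:=y^TT(\theta)y$,
\[g_i:=\Bigl\|\sum_{j=i-2}^{i+2}y_jv_j\Bigr\|^2\in\Si\qquad\text{and}\qquad c(t):=\cos t+\cos(|\theta|-t).\]
By \eqref{gram}, the expansions of $f$ and $g_i$ differ only at the three pairs of indices in $\{i-2,\dots,i+2\}$ that are more than $2$ apart, and
\[\tfrac12(f-g_i)=c(\theta_{i+1}+\theta_{i+2})\,y_{i-2}y_{i+1}+c(\theta_{i+2}+\theta_{i+3})\,y_{i-1}y_{i+2}-c(\theta_{i+2})\,y_{i-2}y_{i+2}.\]
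Set $m_i:=y_{i-2}y_iy_{i+2}\in\Si$. Multiplication by $y_i$ turns the three products on the right into $m_{i-2}$, $m_{i+2}$ and $m_i$. Hence
\[\left(\sum_{i=1}^5\la_iy_i\right)f=\sum_{i=1}^5\la_iy_ig_i+2\sum_{i=1}^5\mu_im_i,\]
where
\[\mu_i:=\la_{i-2}\,c(\theta_i+\theta_{i+1})+\la_{i+2}\,c(\theta_{i+3}+\theta_{i+4})-\la_i\,c(\theta_{i+2}).\]

It suffices to show that $\mu_i\ge0$. Put $\beta:=\theta_i+\theta_{i+1}$ and $\gamma:=\theta_{i+3}+\theta_{i+4}$, so that $c(\theta_{i+2})=c(\beta+\gamma)$. On $[0,|\theta|]$, the function $c(t)=2\ep\cos(t-|\theta|/2)$ is positive, concave and at most $2\ep$, and $c(0)=2\ep^2$. Therefore
\[c(\beta)+c(\gamma)\ge c(0)+c(\beta+\gamma)\ge(1+\ep)\,c(\beta+\gamma).\]
Since $\la_{i\pm2}\ge1$ and $\la_i\le1+\ep$, this gives $\mu_i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume that $\max_id_i=1$, so that $1/k\le\ep d_i$ for all $i$, with $\ep$ as in Lemma \ref{box}. Put
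\[y_i:=d_ix_i^2,\qquad f:=y^TT(\theta)y=(x^{\circ2})^TDT(\theta)Dx^{\circ2},\qquad q:=\sum_{i=1}^5(1-d_i)x_i^2.\]
Both $q$ and $\si-q$ lie in $\Si$. For $1\le t\le1+1/k$, Lemma \ref{box} shows that
\[t\si-q=\sum_{i=1}^5\Bigl(1+\frac{t-1}{d_i}\Bigr)y_i\]
is a multiplier of $f$. This covers $t=1$ and, since $(1+1/k)^k\ge2$, also $t=2^{1/k}$. Lemma \ref{two} yields $\si^{2k}f\in\Si$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
For the Horn matrix $H$, Theorem \ref{explicit} gives $DHD\in\MK_5^{(2k)}$ as soon as $k\ge\max_id_i/\min_id_i$. The proof also restricts the shape of the certificates. The factors introduced by Lemma \ref{two} are here polynomials in $z:=x^{\circ2}$ with nonnegative coefficients. So for each $M\in\COP_5$ there is an $r$ such that $(z_1+\dots+z_5)^r\,z^TMz$ is a sum of terms of the form ``monomial in $z$ times the square of a polynomial of degree at most one in $z$''. Thus Theorem \ref{main} holds even for the subcones $\mathcal Q_5^{(r)}\subseteq\MK_5^{(r)}$ of Pe\~na, Vera and Zuluaga \cite{pvz}.
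\end{rem}

\section{Finite convergence of the bounds for the stability number}\label{sec:graphs}

The argument in this section is due to Baek and Vargas \cite[Section 2]{bv}. They compute all remainder terms exactly, whereas we record only that these terms lie in $\Si$.

\begin{proof}[Proof of Theorem \ref{graphs}]
Put $\al:=\al(G)$ and $y_i:=x_i^2$. For $S\subseteq[n]$, let $N[S]$ consist of the vertices in $S$ and their neighbors. Define
\[y^S:=\prod_{i\in S}y_i,\qquad L_S:=\al\sum_{j\in N[S]}y_j-|S|\si,\qquad F_k:=\sum_{|S|=k}y^SL_S,\]
where all sums over sets run over stable sets only. Then $F_1=y^TM_Gy$. Moreover $F_\al=0$, since $N[S]=[n]$ for each stable set $S$ of size $\al$.

Let $1\le k<\al$. For a stable set $S$ of size $k$, we have
\[(\al-k)\si=L_S+\al\sum_{j\notin N[S]}y_j,\]
and the vertices $j\notin N[S]$ are those that extend $S$ to a stable set $U$ of size $k+1$. Multiplying by $y^SL_S$ and summing over $S$ gives
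\[(\al-k)\si F_k=\sum_{|S|=k}y^SL_S^2+\al\sum_{|U|=k+1}y^U\sum_{j\in U}L_{U\setminus\{j\}}.\]
Each vertex of $N[U]$ lies in at least $k$ of the $k+1$ sets $N[U\setminus\{j\}]$. Hence the difference $\sum_{j\in U}L_{U\setminus\{j\}}-kL_U$, in which the multiples of $\si$ cancel, is a nonnegative combination of the $y_i$. It follows that
\[(\al-k)\si F_k\in\al kF_{k+1}+\Si.\]
Downward induction from $F_\al=0$ gives $\si^{\al-k}F_k\in\Si$ for $k=\al,\dots,1$, and the case $k=1$ is the theorem.
\end{proof}

\end{document}
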